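# A short proof of the Cortez–Petite theorem on centralizers of minimal Cantor systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cortez and Petite proved that the centralizer of a free minimal action of a countable group on the Cantor set embeds in the centralizer of a minimal homeomorphism of the Cantor set. We give a self-contained proof of less than a page. It also applies to non-invertible maps, so a colouring argument then embeds every countable group in such a centralizer. With one more lemma, ℤ can be replaced by any countably infinite group. This gives a common generalization of the theorems of Cortez–Petite and Zucker.

## 1. Introduction

A *Cantor $G$-system* is an action of a countable group $G$ by homeomorphisms of a Cantor set $Y$. It is *minimal* if every orbit is dense, and *free* (or aperiodic) if every stabilizer is trivial. Its *centralizer* $\operatorname{Aut}(Y,G)$ is the group of homeomorphisms of $Y$ that commute with the action.

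### Known results

The main theorem of Cortez and Petite is the following.

**Theorem A** ([CP, Proposition 5]). *For every countable group $\Gamma$ and every free minimal Cantor $\Gamma$-system $X$, the group $\operatorname{Aut}(X,\Gamma)$ embeds in the centralizer of a minimal Cantor $\mathbb Z$-system.*

Their proof, the only one I know, builds an $S$-adic subshift over the alphabet $X$. Its minimality takes four lemmas [CP, Lemmas 6–9], which establish primitivity, independence of the language from the initial letter, a dense orbit, and bounded return times. By two further constructions, they also prove:

- **(B)** Every countable residually finite group embeds in the centralizer of a minimal Cantor $\mathbb Z$-system [CP, Proposition 11].
- **(C)** Every countable group embeds in the normalizer of a free minimal Cantor action of some countable free abelian group [CP, Proposition 4].

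More is now known about embedding *countable* groups $H$. Let $G$ be any countably infinite group.

- Glasner, Tsankov, Weiss and Zucker [GTWZ, Theorem 11.5] embedded $H$ in the centralizer of a free minimal Cantor $G$-system whenever $H$ embeds in a compact group.
- Zucker [Zu] did this for every countable $H$, using blueprints and strongly irreducible subshifts.
- Frisch, Seward and Zucker [FSZ, Theorem 3] proved a stronger result, producing free actions on which countably many prescribed infinite normal subgroups act minimally. They use Baire category in the closure of the strongly irreducible subshifts. Bernshteyn and Frisch [BF] treat non-normal subgroups.

These statements do not contain Theorem A, where the group to be embedded can be uncountable.

### What is new

Throughout, *space* means a nonempty compact metrizable zero-dimensional space. Call a nonempty family $A$ of continuous self-maps of a space $X$ *minimal* if $\varnothing$ and $X$ are the only closed sets mapped into themselves by every $a\in A$. Let $C(A)$ be the group of homeomorphisms of $X$ that commute with every $a\in A$.

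**Theorem 1.** *If $A$ is a countable minimal family on a space $X$, then $C(A)$ embeds in the centralizer of a free minimal Cantor $\mathbb Z$-system.*

Theorem A is the case where $A$ consists of the maps $x\mapsto\gamma x$, $\gamma\in\Gamma$.

The main contribution is the proof of Theorem 1, which is entirely contained in Section 2. We do not have to verify that a given system is minimal. We place a copy of $X$ over one point of the 2-adic odometer and take an *arbitrary* minimal subset of an orbit closure. The odometer forces this subset to meet the copy of $X$, and the minimality of $A$ then forces it to contain the whole copy. No languages, primitivity, return times or metric estimates are needed.

Section 3 deduces the next result, which is Zucker's theorem for $G=\mathbb Z$. It contains both (B) and (C), since $\mathbb Z$ is free abelian and the centralizer lies in the normalizer.

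**Corollary 2.** *Every countable group embeds in the centralizer of a free minimal Cantor $\mathbb Z$-system.*

Section 4 shows that the same argument gives a stronger theorem, which to my knowledge is new. The acting group is arbitrary, and $C(A)$ is realized exactly as the automorphism group of an extension.

**Theorem 3.** *Let $A$ be a countable minimal family on a space $X$. Let $G$ be a countably infinite group and $Z$ a free minimal Cantor $G$-system. Then there are a free minimal Cantor $G$-system $Y$ and a factor map $\pi:Y\to Z$ such that*
$$\{\Phi\in\operatorname{Aut}(Y,G):\pi\circ\Phi=\pi\}\cong C(A).$$

We use two elementary facts from dynamics. First, every nonempty compact invariant set contains a *minimal subset*, meaning a nonempty closed invariant set with no smaller one (Zorn's lemma). Second, an infinite minimal system has no isolated points. Indeed, the isolated points form an open invariant set, and by compactness this set is not everything.

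## 2. Proof of Theorem 1

Let $a_0,a_1,a_2,\dots$ be a sequence in $A$ in which every element of $A$ occurs infinitely often. Every integer has a unique expansion in base $-2$,
$$n=(-2)^{k_1}+\dots+(-2)^{k_p},\qquad 0\le k_1<\dots<k_p .$$
(The lowest digit $\epsilon\in\{0,1\}$ is the parity of $n$, and the others are the digits of $(\epsilon-n)/2$. This recursion lowers $|n|$ when $|n|\ge2$, and sends $-1\mapsto1\mapsto0$.) Define
$$g(n)=a_{k_1}\circ\dots\circ a_{k_p},\qquad g(0)=\mathrm{id}_X .$$
The expansion of a multiple of $2^k$ uses only exponents $\ge k$. Hence, for each fixed $n$,
$$g(n+m)=g(n)\circ g(m)\quad\text{for all integers $m$ that are 2-adically close enough to }0. \tag{1}$$

Let $\mathbb Z_2$ be the 2-adic integers. Define a homeomorphism $S$ of $\mathbb Z_2\times X^{\mathbb Z}$ and a continuous map $w:X\to\mathbb Z_2\times X^{\mathbb Z}$ by
$$S\big(z,(y_n)_n\big)=\big(z+1,(y_{n+1})_n\big),\qquad w(x)=\big(0,(g(n)x)_n\big).$$
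The map $w$ is injective because $g(0)=\mathrm{id}_X$. Since $S^mw(x)=\big(m,(g(n+m)x)_n\big)$, identity (1) and the continuity of each $g(n)$ give:
$$\text{if } m_i\to0 \text{ in }\mathbb Z_2\text{ and } g(m_i)x\to x',\quad\text{then } S^{m_i}w(x)\to w(x'). \tag{2}$$

Fix $x_0\in X$, and let $Y$ be any minimal subset of the orbit closure of $w(x_0)$. The projection of $Y$ to $\mathbb Z_2$ is nonempty, closed and invariant under the dense subgroup $\mathbb Z$, so it is all of $\mathbb Z_2$. Thus $Y$ is infinite and $S$ has no periodic point in it. So $(Y,S)$ is a free minimal Cantor system.

**Step 1: every point of $Y$ over $0$ lies in $w(X)$.** Such a point has the form $y=\lim S^{m_i}w(x_0)$, and the first coordinate shows that $m_i\to0$ in $\mathbb Z_2$. Pass to a subsequence along which $g(m_i)x_0$ converges, say to $x'$. By (2), $y=w(x')$.

**Step 2: $Y$ contains $w(X)$.** The set $w^{-1}(Y)$ is closed, and it is nonempty by Step 1. Suppose $w(x)\in Y$ and $a\in A$. Choose $k_i\to\infty$ with $a_{k_i}=a$, and put $m_i=(-2)^{k_i}$. Then $m_i\to0$ in $\mathbb Z_2$ and $g(m_i)=a$, so (2) gives
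$$w(ax)=\lim S^{m_i}w(x)\in Y .$$
Thus every $a\in A$ maps $w^{-1}(Y)$ into itself. As $A$ is minimal, $w^{-1}(Y)=X$.

**Step 3: $C(A)$ acts faithfully on $Y$.** For $h\in C(A)$, put
$$\hat h\big(z,(y_n)_n\big)=\big(z,(hy_n)_n\big).$$
This homeomorphism commutes with $S$, and $\hat h\circ w=w\circ h$ because $h$ commutes with every $g(n)$. So $\hat hY$ and $Y$ are minimal subsets that both contain $w(X)$, and hence $\hat hY=Y$. Therefore $h\mapsto\hat h|_Y$ is a homomorphism from $C(A)$ to the centralizer of $(Y,S)$. It is injective because $\hat h\circ w=w\circ h$ and $w$ is injective. ∎

This completes the proof of Theorem A.

*Credit.* Using $X$ as an alphabet and letting $h$ act letter by letter is the idea of [CP]. The sequences $(g(n)x)_n$ are close relatives of their substitution sequences, and are noncommutative versions of Keane's generalized Morse sequences [Ke]. Property (1) says that $g$ is a *local homomorphism* in the sense of Zelenyuk [Ze1].

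## 3. All countable groups

Corollary 2 follows from Theorem 1 and the next lemma, which gives $H\le C(A)$. This is where non-invertible maps are useful.

The space below is folklore (see [LY, Lemma 2.7]), and the greedy colouring is a standard device (compare [KST]).

**Lemma 4.** *Every countable group $H$ acts freely on a space $X$ that carries a countable minimal family $A$ of $H$-equivariant maps.*

*Proof.* Let $X$ be the set of families $x=(x_s)_{s\in H\setminus\{1\}}$ of colourings $x_s:H\to\{0,1,2\}$ such that
$$x_s(sh)\ne x_s(h)\qquad\text{for all }h\in H.$$
It is a closed subset of a countable product of finite sets. It is nonempty because the graph joining each $h$ to $sh$ has degree at most 2. The group $H$ acts on $X$ by $(kx)_s(h)=x_s(hk)$. The action is free, because
$$(sy)_s(1)=y_s(s)\ne y_s(1)\qquad(y\in X,\ s\ne1). \tag{3}$$

*Claim. Given $x,x'\in X$ and a finite set $F\subseteq H$, there is a continuous equivariant map $a:X\to X$ with $(ax)_s(f)=x'_s(f)$ for all $s\neq 1$ and $f\in F$.*

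Fix $s\ne1$. We construct a continuous colouring $c_s:X\to\{0,1,2\}$ with $c_s(sy)\ne c_s(y)$ for all $y$. By freeness, $x$ has a clopen neighbourhood $V$ whose translates $hV$, $h\in F\cup sF$, are pairwise disjoint. For $f\in F$, give $fV$ the colour $x'_s(f)$. This creates no conflict: if $y\in fV$ and $sy\in f'V$ with $f,f'\in F$, then $f'=sf$, and $x'_s(sf)\ne x'_s(f)$.

Colour the rest of $X$ in three rounds $i=0,1,2$. In round $i$, give each uncoloured point $y$ with $y_s(1)=i$ the least colour not already given to $sy$ or $s^{-1}y$. By (3), $y$ and $sy$ are never treated in the same round, so no conflict arises. After each round the colour classes are clopen, so $c_s$ is continuous.

Now put $(ay)_s(h)=c_s(hy)$. This defines a continuous equivariant map $a:X\to X$, and $(ax)_s(f)=c_s(fx)=x'_s(f)$ for $f\in F$. The claim is proved.

By the claim, for each nonempty open $O\subseteq X$, the open sets $a^{-1}(O)$, with $a$ continuous and equivariant, cover $X$. Choose a finite subcover for each nonempty $O$ in a countable base, and let $A$ be the set of all maps used. Then $A$ is countable and $Ax$ is dense for every $x$. So $A$ is minimal. ∎

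## 4. Arbitrary acting groups

This section is not needed for the results of [CP]. To prove Theorem 3, we only need a replacement for base $-2$.

Fix $z_0\in Z$ and give $G$ the metric induced by the injection $t\mapsto tz_0$. Then $G$ has a base of clopen sets, and left translations are homeomorphisms. It has no isolated points, since $Gz_0$ is dense in the Cantor set $Z$. Let $(a_k)$ be as in Section 2.

The next lemma is a version of Zelenyuk's construction of local homomorphisms on countable left topological groups [Ze1, Ze2]. We prove it directly.

**Lemma 5.** *There are elements $u_k\to1$ of $G$, and for each $t\in G$ a finite composition $g(t)$ of members of $A$, such that $g(1)=\mathrm{id}_X$, $g(u_k)=a_k$, and for each fixed $t$,*
$$g(tu)=g(t)\circ g(u)\quad\text{for all $u$ close enough to }1. \tag{4}$$

*Proof.* Enumerate $G=\{t_0,t_1,\dots\}$. We define clopen neighbourhoods $U_k$ of $1$, continuous *remainders* $r_k:G\to U_k$, and locally constant *digits* $d_k:G\to G$. Start with $U_0=G$ and $r_0(t)=t$. Given $U_k$ and $r_k$, proceed as follows.

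1. If $r_k(t_k)\ne1$, let $u_k=r_k(t_k)$. Otherwise let $u_k$ be any element of $U_k\setminus\{1\}$.
2. Choose a clopen neighbourhood $U_{k+1}\subseteq U_k\setminus\{u_k\}$ of $1$ with diameter less than $2^{-k}$.
3. Let $d_k(t)$ be the first term $d$ of the list $1,u_k,t_0,t_1,\dots$ for which $r_k(t)\in dU_{k+1}$. Put $r_{k+1}(t)=d_k(t)^{-1}r_k(t)$.

Such a term exists, since $d=r_k(t)$ qualifies. Each value of $d_k$ is decided by finitely many clopen conditions, so $d_k$ is locally constant and $r_{k+1}$ is continuous. By construction, $u_k\to1$ and
$$t=d_0(t)\cdots d_{k-1}(t)\,r_k(t).$$
The definitions also give three properties.

- (a) The digits $d_j(t)$ with $j\ge k$ depend only on $r_k(t)$.
- (b) If $u\in U_k$, then $d_j(u)=1$ for $j<k$, and $r_k(u)=u$.
- (c) If $r_k(t)\in\{1,u_k\}$, then $d_k(t)=r_k(t)$ and $r_{k+1}(t)=1$.

By (c) and the choice of $u_k$, we have $r_j(t_k)=d_j(t_k)=1$ for all $j>k$. So each $t\in G$ has only finitely many digits different from $1$, say in positions $k_1<\dots<k_p$. Put
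$$g(t)=a_{k_1}\circ\dots\circ a_{k_p}.$$
By (b) and (c), $g(1)=\mathrm{id}_X$ and $g(u_k)=a_k$.

To prove (4), fix $t$ and choose $k$ with $r_k(t)=1$. If $u\in U_k$ is close enough to $1$, then $tu$ has the same first $k$ digits as $t$. The product of these digits is $t$, so $r_k(tu)=u=r_k(u)$. By (a), the remaining digits of $tu$ are those of $u$. The nontrivial digits of $t$ lie in positions $<k$, and those of $u$ lie in positions $\ge k$. Hence $g(tu)=g(t)\circ g(u)$. ∎

*Proof of Theorem 3.* Define an action of $G$ on $Z\times X^G$ and a continuous injection $w:X\to Z\times X^G$ by
$$s\big(z,(y_t)_t\big)=\big(sz,(y_{ts})_t\big),\qquad w(x)=\big(z_0,(g(t)x)_t\big).$$
By (4), the analogue of (2) holds:
$$\text{if } v_iz_0\to z_0\text{ and } g(v_i)x\to x',\quad\text{then } v_i\,w(x)\to w(x'). \tag{5}$$
Fix $x_0\in X$, let $Y$ be a minimal subset of the orbit closure of $w(x_0)$, and let $\pi:Y\to Z$ be the projection. It is onto because $Z$ is minimal, so $Y$ is a free minimal Cantor $G$-system.

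Steps 1–3 of Section 2 now apply word for word, with $z_0$ in place of $0$, $u_k$ in place of $(-2)^k$, and (5) in place of (2). Steps 1 and 2 give $\pi^{-1}(z_0)=w(X)$. Step 3 gives an embedding $h\mapsto\hat h|_Y$ of $C(A)$ into the group of automorphisms $\Phi$ with $\pi\circ\Phi=\pi$.

Conversely, any such $\Phi$ preserves the fibre $w(X)$. So $\Phi\circ w=w\circ h$ for some homeomorphism $h$ of $X$. Given $a\in A$, choose $k_i\to\infty$ with $a_{k_i}=a$. Using (5) twice, we get
$$w(hax)=\Phi\big(w(ax)\big)=\lim\Phi\big(u_{k_i}w(x)\big)=\lim u_{k_i}w(hx)=w(ahx).$$
Thus $h\in C(A)$. The automorphisms $\Phi$ and $\hat h|_Y$ agree at $w(x_0)$, hence on its dense orbit, hence on $Y$. ∎

**Corollary 6.** *The class of groups that embed in the centralizer of some free minimal Cantor $G$-system is the same for all countably infinite groups $G$. It contains every countable group.*

*Proof.* Every countably infinite $G$ has a free minimal Cantor system $Z$: take a minimal subset of the free $G$-action given by Lemma 4. For the first assertion, apply Theorem 3 with $A$ a minimal Cantor action of any other countable group. For the second, which is Zucker's theorem, apply Theorem 3 to the family given by Lemma 4. ∎

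## References

- [BF] A. Bernshteyn and J. Frisch, *Flows with minimal subdynamics*, arXiv:2509.03139.
- [CP] M. I. Cortez and S. Petite, *Realization of big centralizers of minimal aperiodic actions on the Cantor set*, arXiv:1807.04654.
- [FSZ] J. Frisch, B. Seward and A. Zucker, *Minimal subdynamics and minimal flows without characteristic measures*, arXiv:2203.04875.
- [GTWZ] E. Glasner, T. Tsankov, B. Weiss and A. Zucker, *Bernoulli disjointness*, arXiv:1901.03406.
- [Ke] M. Keane, *Generalized Morse sequences*, Z. Wahrscheinlichkeitstheorie verw. Gebiete 10 (1968), 335–353.
- [KST] A. S. Kechris, S. Solecki and S. Todorcevic, *Borel chromatic numbers*, Adv. Math. 141 (1999), 1–44.
- [LY] J. Li and Y. Yang, *Return time sets of minimal points for countable group actions*, arXiv:2610.30554.
- [Ze1] Y. Zelenyuk, *Local homomorphisms of topological groups*, J. Aust. Math. Soc. 83 (2007), 135–148.
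- [Ze2] Y. Zelenyuk, *Ultrafilters and Topologies on Groups*, De Gruyter, 2011.
- [Zu] A. Zucker, *Minimal flows with arbitrary centralizer*, arXiv:1909.08394.
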